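\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\OO{\mathbb O}
\newcommand\K{\mathbb K}
\newcommand\Span[1]{\langle #1\rangle}
\DeclareMathOperator\Herm{Herm}
\DeclareMathOperator\rk{rk}

\title{A Rigidity Theorem for Convex Cones\\ with Modular Face Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the convex cones whose lattice of faces is modular and of finite length. They are the direct sums of half-lines, strictly convex cones, and cones of positive semi-definite Hermitian matrices over the real, complex, quaternion or octonion numbers. No assumption is made on automorphisms, on duality, or on the dimension of the ambient space. In finite dimensions, we also solve the problem for the lattice of exposed faces. This completes the work of Labardini-Fragoso, Neumann-Coto and Takane, whose classification was up to homeomorphism and left the dimensions $8$, $14$ and $26$ open. The proof uses a Peirce decomposition defined in terms of faces alone, as in the index theory of Wiener--Hopf operators.
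\end{abstract}

\section{Introduction}

Let $\Omega$ be a pointed and generating convex cone in a real vector space $X$. Ordered by inclusion, its faces form a lattice, which is called \emph{modular} if
\[
(E\vee F)\cap G=E\vee(F\cap G)\quad\text{for all faces $E,F,G$ with }E\subset G\ .
\]
The classical example is the cone $\Herm^+_r(\K)$ of positive semi-definite Hermitian $r\times r$ matrices over $\K=\R$, $\C$ or $\HH$. A face consists of the matrices whose range lies in a given subspace of $\K^r$, so the face lattice is that of a projective space. Similarly, the exceptional cone $\Herm_3^+(\OO)$ gives rise to the octonion projective plane.

In the language of quantum mechanics, the matrices of trace one are the states, and the faces are the propositions, for which Birkhoff and von Neumann \cite{BvN} postulated the modular law. It is natural to ask how far this law alone determines the cone.

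The study of modular face lattices was begun by Barker \cite{Ba1,Ba2}, who treated polyhedral and low-dimensional cones. The strongest result known to us is due to Labardini-Fragoso, Neumann-Coto and Takane \cite{LNT}. They consider a convex body which is not strictly convex and whose face lattice is modular and irreducible. They prove that it either admits a face-preserving homeomorphism onto a section of a cone of Hermitian matrices, or has dimension $8$, $14$ or $26$. This leaves two questions open. Can one of the many non-classical compact projective planes occur in the three exceptional dimensions? And can the homeomorphism be replaced by a projective map? The second question has a positive answer for five-dimensional bodies; see \cite{LNT}, and compare the theorem of Kuiper and Pohl \cite{KP} on tight embeddings of the real projective plane.

Matrix cones have, of course, been characterised in other ways. The Koecher--Vinberg theorem \cite{FK} assumes homogeneity and self-duality. Araki \cite{Ar} and Alfsen and Shultz \cite{AS} assume filtering projections and symmetric transition probabilities. Barnum and Hilgert \cite{BH} assume spectrality and a large symmetry group. The difficulty in the present problem is that a face lattice supplies neither a group, nor an inner product, nor any projections.

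A related construction is due to Alldridge and Johansen \cite[Section 6]{AJ}. In order to extend Upmeier's index theorem for Wiener--Hopf operators beyond symmetric cones, they observed that a Peirce decomposition can be defined from a pair of adjacent faces, without any Jordan algebra. Under compactness and smoothness hypotheses, they showed that the normals to the faces of largest dimension form a $\mathcal C^1$ manifold, for which the projection onto the middle Peirce space is a local chart. We use a version of this decomposition in recovering the Jordan algebra. Modularity makes the analogous chart global, and it forces the inverse of the chart to be quadratic. Since the hypotheses of \cite{AJ} are not available at the outset, we prove what we need directly.

We now state the result. All our cones meet every affine line in a closed set; in finite dimensions, this means that they are closed. A cone is \emph{strictly convex} if all its non-zero proper faces are rays.

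\begin{thm}\label{main}
Suppose that the chains of faces of $\Omega$ have bounded length. Then the face lattice of $\Omega$ is modular if and only if $\Omega$ is linearly isomorphic to a finite direct sum of cones of the following types:
\begin{enumerate}
\item the half-line;
\item strictly convex cones;
\item $\Herm^+_r(\K)$, where $r\geqslant3$ and $\K=\R,\C,\HH$, and $\Herm_3^+(\OO)$.
\end{enumerate}
If $\dim X<\infty$, the same statement holds for the lattice of exposed faces, provided that \textnormal{(ii)} is replaced by the class of cones whose distinct proper exposed faces meet only in $0$.
\end{thm}

To illustrate, consider the irreducible lattices in order of their length $r$. For $r=2$ the modular law is vacuous, and the cone may be deformed freely. For $r=3$ the hypothesis is that the face lattice is a projective plane. The theorem then leaves exactly four cones, of dimensions $6$, $9$, $15$ and $27$. In particular, the answer to the first question above is negative, and the answer to the second is positive.

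One cannot weaken modularity to semimodularity. The proper non-zero faces of the cone over the curve $(\cos t,\sin t,\cos2t,\sin2t)$ are its extreme rays and the sums of any two of them. This lattice is semimodular, but the cone is not in our list. On the other hand, a semimodular orthocomplemented lattice of finite length is modular. We deduce that, for irreducible state spaces of rank at least three, the symmetry of transition probabilities can be dropped from the axioms of Araki and Alfsen--Shultz (Corollary \ref{filters}).

Let us outline the proof. Projection along a maximal face identifies the extreme rays outside that face with an affine space. The faces of rank two become the cosets of a family of subspaces, and along each coset the inverse of the projection is affine up to a single direction. Comparing three such directions shows that it is quadratic. This produces enough linear automorphisms to prove that $\Omega$ is a symmetric cone.

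The passage from a projective plane to a family of cosets is familiar from Andr\'e's theory of translation planes \cite{An}. Projection from the span of a line is also a standard tool in the axiomatic theory of Veronese varieties \cite{MM,KSV}. There, the behaviour of spans and tangent spaces is prescribed by axioms; here it has to be derived from convexity.

Sections 2 to 5 collect the tools, which are put together in Section 6. Section 2 reduces the problem to projective geometries. Section 3 constructs the affine charts, and Section 4 the Peirce decomposition. Section 5, which is independent of Sections 3 and 4, shows that in the relevant case every face is exposed. Section 6 contains the proof of Theorem \ref{main} and its consequences, including a version for lattices of infinite length.

\section{Faces and Projective Geometries}

\subsection{Preliminaries}

By a \emph{cone} we mean a convex cone $\Omega\subset X$ with $\Omega\cap-\Omega=0$ and $\Omega-\Omega=X$, which meets every affine line in a closed set. A \emph{face} is a convex subcone $F\ni0$ such that $a,b\in\Omega$ and $a+b\in F$ imply $a,b\in F$. We write $\Span F=F-F$. Then $F=\Omega\cap\Span F$ is a cone in $\Span F$, and its faces are the faces of $\Omega$ contained in it. The smallest face containing $c\in\Omega$ is
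\[
(c)=\{a\in\Omega\mid c-\varepsilon a\in\Omega\text{ for some }\varepsilon>0\}\ .
\]
We have $(c+c')=(c)\vee(c')$. Moreover, $(c)=F$ if and only if $c$ is an algebraic interior point of $F$ in $\Span F$. A vector $c$ is \emph{extreme} if $(c)$ is a ray.

Until the last corollary of the paper, we assume that the chains of faces have bounded length. Then every face $F$ is of the form $(c)$: choose $c\in F$ with $(c)$ maximal.

\begin{lem}\label{subtract}
Let $F$ be a face of $\Omega$.
\begin{enumerate}
\item Every $c\in\Omega$ can be written as $c=a+h$ with $a\in\Omega$, $h\in F$ and $(a)\cap F=0$.
\item Every $x\in\Span F$ can be written as $x=h-h'$ with $h,h'\in F$ and $(h)\cap(h')=0$.
\item The minimal non-zero faces are rays, and every element of $\Omega$ is a finite sum of extreme vectors.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\neq g\in(c)$. The set of $t\geqslant0$ with $c-tg\in\Omega$ is a closed interval. It is bounded, since otherwise $-g+\varepsilon c\in\Omega$ for all small $\varepsilon>0$, and so $-g\in\Omega$. If $t$ is its largest element, then $g\notin(c-tg)$. Hence $(c-tg)$ is strictly smaller than $(c)$.

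For (i), subtract in this way non-zero elements of $(c)\cap F$ for as long as possible. The process stops, by the chain condition. For (ii), start from any representation $x=h-h'$, and subtract from both terms the largest admissible multiple of a non-zero element of $(h)\cap(h')$. One of the two faces decreases, so this process stops too. For (iii), if $(c)$ is minimal, then $c-tg=0$ above, so $(c)$ is a ray. The last assertion follows by subtracting extreme vectors.
\end{proof}

We shall use the following standard facts \cite[Chapter IV]{Bi}. A modular lattice of finite length whose largest element is a join of atoms is complemented, and it is a finite product of irreducible lattices. An irreducible one is the lattice of subspaces of a projective geometry with at least three points on every line.

In such a lattice, of length $r$, the rank function satisfies
\[
\rk(E\vee F)+\rk(E\cap F)=\rk E+\rk F\ .
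\]
The elements of rank $1$, $2$, $3$ and $r-1$ will be called \emph{points}, \emph{lines}, \emph{planes} and \emph{hyperplanes}. (Lines in a vector space will always be called affine lines.) Every element is an intersection of hyperplanes. In particular, for a point $q$ on a line $M$, there is a hyperplane $H$ with $H\cap M=q$. The set of points is not the union of two proper subspaces.

\subsection{Reduction to the Irreducible Case}

In finite dimensions, the following reduction is contained in \cite{LNT}.

\begin{prop}\label{split}
If the face lattice of $\Omega$ is modular, then $\Omega$ is a finite direct sum of cones whose face lattices are modular and irreducible.
\end{prop}

\begin{proof}
First we show that $F\cap G=0$ implies $\Span F\cap\Span G=0$. Let
\[
x=a-a'=b-b'\ ,\qquad a,a'\in F\ ,\quad b,b'\in G\ ,
\]
where $(a)\cap(a')=0$ by Lemma \ref{subtract}. Then $(a)\vee(b')=(a')\vee(b)$. Intersecting with $F$ and using the modular law gives $(a)=(a')$. Hence $x=0$.

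By Lemma \ref{subtract} (iii), the face lattice is a product of irreducible intervals $[0,\Omega_i]$. Every extreme ray lies in some $\Omega_i$, so $\Omega=\sum_i\Omega_i$. The sum is direct, because each $\Omega_i$ meets the join of the others in $0$.
\end{proof}

\section{Affine Charts for the Extreme Rays}

In this section and the next, we \emph{assume that the face lattice of $\Omega$ is modular and irreducible, of length $r\geqslant3$}.

\subsection{Projection along a Hyperplane}

Fix a hyperplane $H$, and let $\pi:X\to X/\Span H$ be the quotient map. The subspace $\Span H$ misses the algebraic interior of $\Omega$. By the Hahn--Banach theorem, there is a non-zero linear form $\ell=\ell_H$ which is non-negative on $\Omega$ and vanishes on $H$. Since $H$ is maximal, $\Omega\cap\ker\ell=H$. We also regard $\ell$ as a form on $X/\Span H$.

For a face $F\not\subset H$, put $D_F=\pi(F\setminus H)$, and let $D=D_\Omega$. These are convex sets, stable under positive scalars, on which $\ell>0$.

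\begin{lem}\label{cholesky}
For $c\in\Omega\setminus H$, there is exactly one extreme vector $a$ with $\pi(a)=\pi(c)$. It satisfies $c-a\in H$; in particular, $a\in(c)$.
\end{lem}

\begin{proof}
Write $c=a+h$ as in Lemma \ref{subtract} (i), with $F=H$. Then $a\neq0$ and $(a)\cap H=0$, so $(a)$ has rank one.

Let $a'$ be another extreme vector with $\pi(a')=\pi(a)$. Write $a-a'=g'-g$, where $g,g'\in H$ and $(g)\cap(g')=0$. Then $(a)\vee(g)=(a')\vee(g')$. Intersecting with $H$ gives $(g)=(g')$, so $a=a'$.
\end{proof}

Thus the points outside $H$ correspond bijectively to the rays in $D$, and those lying in $F$ correspond to the rays in $D_F$.

\begin{lem}\label{spans}
Let $F\not\subset H$ be a face. Then $D_F$ is algebraically open in $\pi\Span F$, and
\[
\Span F\cap\Span H=\Span{F\cap H}\ ,\qquad D\cap\pi\Span F=D_F\ .
\]
\end{lem}

\begin{proof}
Let $c\in F\setminus H$ and $(h)=F\cap H$. Since $F\cap H$ has corank one in $F$, we have $(c+h)=F$. So $\pi(c)=\pi(c+h)$ is the image of an algebraic interior point of $F$. This proves openness.

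Write $x\in\Span F\cap\Span H$ as a difference of two elements of $F\setminus H$. Lemma \ref{cholesky} assigns the same extreme vector to both of them. Hence $x$ is a difference of two elements of $F\cap H$.

Finally, let $a\notin H$ be extreme, with $\pi(a)\in\pi\Span F$. Choose an extreme vector $f\in F\setminus H$. If $(a)=(f)$, we are done. Otherwise $\pi(a)$ and $\pi(f)$ are linearly independent. By openness, $\pi(f+\varepsilon a)=\pi(f')$ for some $\varepsilon>0$ and some extreme $f'\in F$, and $(f')\neq(f)$. Lemma \ref{cholesky} shows that $f'\in(f)\vee(a)$. Therefore $(f)\vee(a)=(f)\vee(f')\subset F$.
\end{proof}

\subsection{Parallel Lines}

The next proposition is the point where the hypothesis $r\geqslant3$ enters.

\begin{prop}\label{halfspace}
Let $M\not\subset H$ be a line, and $q=M\cap H$. Then
\[
D_M=\{w\in\pi\Span M\mid\ell(w)>0\}\ ,
\]
and the subspace $U_q=\pi\Span M\cap\ker\ell$ depends only on $q$. Moreover, $D=\{\ell>0\}$.
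\end{prop}

\begin{proof}
There is a point outside $M\cup H$, and hence a line $N\neq M$ through $q$ which is not contained in $H$. Let $N$ be any such line, and let $a\in N\setminus H$ be extreme. By Lemma \ref{spans}, the subspace $U=\pi\Span M\cap\pi\Span N$ is disjoint from $D$, and $\pi(a)\notin\pi\Span M$. We claim that
\begin{equation}\label{parallel}
\pi\Span M\setminus(D_M\cup-D_M)\subset U\ .
\end{equation}

Let $w\neq0$ belong to the left hand side. Apply Lemma \ref{spans} to the plane $M\vee N$. For small $\varepsilon>0$, we obtain $\pi(a)+\varepsilon w=\pi(b)$ with $b\in M\vee N$ extreme and $(b)\neq(a)$. The line $N'=(a)\vee(b)$ satisfies $w\in\pi\Span{N'}$. It differs from $M$ and is coplanar with it, so it meets $M$ in a single point $(m)$.

Suppose that $m\notin H$. Then $\pi(m)+\delta w\in D_M\cap D_{N'}$ for small $\delta>0$. The extreme vector above this element lies in $M\cap N'=(m)$. Hence $w$ is a multiple of $\pi(m)$, contrary to its choice. Thus $(m)=q$ and $N'=N$, which proves \eqref{parallel}.

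By \eqref{parallel}, the proper subspace $U$ of $\pi\Span M$ contains $\pi\Span M\cap\ker\ell$, so the two are equal. Applying \eqref{parallel} once more gives the formula for $D_M$. Exchanging $M$ and $N$, we see that $U=\pi\Span N\cap\ker\ell$, so $U$ depends only on $q$.

Finally, let $x\in D$ and $0\neq w\in\ker\ell$. For small $\varepsilon>0$, the vectors $x$ and $x+\varepsilon w$ lie in $D$, and hence in $D_M$ for some line $M$. By the first part, $x+w\in D_M$. It follows that $D=\{\ell>0\}$.
\end{proof}

We may therefore identify the points outside $H$ with the affine space $\{\ell=1\}\subset X/\Span H$. Let $T=\ker\ell\subset X/\Span H$ be its space of translations. The lines which meet $H$ exactly in $q$ become the cosets of $U_q$. In particular, $U_q\neq0$, and $T$ is the union of the $U_q$.

\begin{cor}\label{spread}
\leavevmode
\begin{enumerate}
\item For every line $L\subset H$, the set $T_L=\bigcup_{q\subset L}U_q$ is a subspace, and $T_L=U_q\oplus U_{q'}$ for any two distinct points $q,q'$ of $L$.
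\item For any line $M$ of $\Omega$ and any point $q\subset M$, the linear forms on $\Span M$ which are non-negative on $M$ and vanish on $q$ are multiples of a single one.
\end{enumerate}
\end{cor}

\begin{proof}
(i). Choose a point $p\not\subset H$, represented by $x_0\in\{\ell=1\}$. By Lemma \ref{spans}, the points of the plane $p\vee L$ outside $H$ form an affine subspace. It is the union of the lines $p\vee q$ for $q\subset L$, so it equals $x_0+T_L$. Two lines of this plane which meet $H$ exactly in $q$ and $q'$ have one common point, which lies outside $H$. So each coset of $U_q$ in $T_L$ meets each coset of $U_{q'}$ exactly once.

(ii). Choose $H$ with $H\cap M=q$. By Lemma \ref{spans}, a form as in the statement factors through $\pi\Span M$. It is non-negative on the half-space $D_M$, so it is a multiple of $\ell_H$.
\end{proof}

\section{The Peirce Decomposition}

\subsection{Construction}

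Fix a hyperplane $H$ and an extreme vector $p$ with $\ell_H(p)=1$. Define
\[
X_p=\bigcap_{H'\ni p}\ker\ell_{H'}\quad\text{and}\quad X_{1/2}=X_p\cap\ker\ell_H\ ,
\]
where $H'$ runs through the hyperplanes containing $p$.

\begin{rem}
This is the space $E_{1/2}(F)$ of \cite[Section 6.1]{AJ}, where $E$ is the dual cone and $F$ is its face dual to $(p)$. The only change is that $\ker\ell_H$ replaces the orthogonal complement of $p$. For $\Omega=\Herm_r^+(\K)$, take for $p$ the first diagonal matrix unit, and for $H$ the matrices with vanishing first row. Then $X_{1/2}\cong\K^{r-1}$ consists of the off-diagonal entries of the first row and column, and the map $Q$ below is $x\mapsto xx^*$.
\end{rem}

\begin{prop}\label{peirce}
We have $X=\R p\oplus X_{1/2}\oplus\Span H$. If $M$ is the line joining $(p)$ to a point $q\subset H$, then
\[
\Span M=\R p\oplus(\Span M\cap X_{1/2})\oplus\Span q\ .
\]
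\end{prop}

\begin{proof}
Let $x\in X_p\cap\Span H$. Write $x=h-h'$ with $h,h'\in H$ and $(h)\cap(h')=0$. The face $(p)\vee(h')$ meets $H$ in $(h')$. So if $h\neq0$, there is a hyperplane $H'$ which contains $p$ and $h'$, but not $h$. Then $\ell_{H'}(x)>0$, a contradiction. Hence $h=0$, and likewise $h'=0$. Thus $X_p\cap\Span H=0$.

By Corollary \ref{spread} (ii), the subspace $\Span M\cap X_p$ has codimension at most one in $\Span M$. It does not contain $q$, so $\Span M=(\Span M\cap X_p)\oplus\Span q$. The lines through $(p)$ span $X$, whence $X=X_p\oplus\Span H$. Since $X_p=\R p\oplus X_{1/2}$, the assertions follow.
\end{proof}

We use $\pi$ to identify $X_{1/2}$ with $T$, so that $U_q=\Span M\cap X_{1/2}$. By Lemma \ref{cholesky} and Proposition \ref{halfspace}, the extreme vectors with $\ell_H=1$ form a graph
\[
e(x)=p+x+Q(x)\ ,\qquad x\in X_{1/2}\ ,\quad Q(x)\in\Span H\ .
\]
Thus the projection onto $X_{1/2}$ is a global chart.

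Clearly $Q(0)=0$. If $0\neq x\in U_q$, then $e(x)\in(p)\vee q$, so $Q(x)\in\Span q$ by Proposition \ref{peirce}. For a hyperplane $H'$ which meets $(p)\vee q$ in $(p)$, we have $\ell_{H'}(Q(x))=\ell_{H'}(e(x))>0$. Hence
\begin{equation}\label{positive}
Q(x)\in q\setminus0\quad\text{for all }x\in U_q\setminus0\ .
\end{equation}

\subsection{The Inverse Chart is Quadratic}

\begin{prop}\label{quadratic}
There is a symmetric bilinear map $B:X_{1/2}\times X_{1/2}\to\Span H$ such that $Q(x)=B(x,x)$.
\end{prop}

\begin{proof}
Let $q\subset H$ be a point and $x_0\in X_{1/2}$. The vectors $e(x_0+u)$, $u\in U_q$, lie in one line $M$ through $q$. By Lemma \ref{spans}, $\pi$ is injective on $\Span M/\Span q$. Since $\pi\circ e$ is affine, we conclude that $Q$ is affine modulo $\Span q$ on every coset of $U_q$.

Now let $L\subset H$ be a line, and let $q_1,q_2,q_3$ be distinct points of $L$. For $i\neq j$, we have $T_L=U_{q_i}\oplus U_{q_j}$. Modulo $\Span{q_i}+\Span{q_j}$, the restriction of $Q$ to $T_L$ is affine in each of the two variables. It is therefore polynomial of degree at most two.

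Three distinct extreme rays are linearly independent. Hence the three subspaces $\Span{q_i}+\Span{q_j}$ have zero intersection, and $\Span H$ embeds linearly in the sum of the three quotients. It follows that $Q$ itself is polynomial of degree at most two on $T_L$.

Any two vectors $x,y\in X_{1/2}$ lie in a common $T_L$. So $Q(sx+ty)$ is a polynomial in $(s,t)$ of degree at most two, without constant term. Write $Q(tx)=tv+t^2v'$. By \eqref{positive}, $v+tv'\in H$ for $t>0$, and $v+tv'\in-H$ for $t<0$. Thus $v\in H\cap-H=0$.

Consequently, $Q(sx+ty)$ is a quadratic form in $(s,t)$. Then
\[
B(x,y)=\tfrac12\bigl(Q(x+y)-Q(x)-Q(y)\bigr)
\]
is homogeneous in each variable, and $Q$ satisfies the parallelogram law, which makes $B$ biadditive.
\end{proof}

By Lemma \ref{cholesky}, we have
\[
\Omega=\{te(x)+h\mid t\geqslant0\,,\ x\in X_{1/2}\,,\ h\in H\}\ .
\]
So $\Omega$ is a Siegel cone over $H$, in the sense of Vinberg's theory of homogeneous cones \cite{Vi}. The point is that this holds for \emph{every} pair $(p,H)$.

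\begin{cor}\label{dilation}
For $s>0$, let $\delta_s=\delta^{p,H}_s$ act by $s^2$, $s$ and $1$ on $\R p$, $X_{1/2}$ and $\Span H$, respectively. Then $\delta_s$ is a linear automorphism of $\Omega$.
\end{cor}

\begin{proof}
The map $\delta_s$ fixes $H$ pointwise, and $\delta_se(x)=s^2e(x/s)$.
\end{proof}

\section{Modular Lattices of Exposed Faces}

In this section, $\dim X<\infty$. A face is \emph{exposed} if it has the form $\Omega\cap\ker\varphi$, where $\varphi$ belongs to the dual cone $\Omega^*$. The exposed faces form a lattice, which is anti-isomorphic to that of $\Omega^*$. We \emph{assume that this lattice is modular}, and in this section all lattice-theoretic terms refer to it.

Let $[c]$ be the smallest exposed face containing $c$. Then $[c+c']=[c]\vee[c']$, and $[c]=\Omega$ if and only if $c$ is an interior point. We shall use Straszewicz's theorem, that every extreme ray is a limit of exposed rays \cite[Section 18]{Ro}.

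\subsection{Stable Hyperplanes}

\begin{prop}\label{split2}
The cone $\Omega$ is a finite direct sum of cones whose lattices of exposed faces are modular and irreducible.
\end{prop}

\begin{proof}
The exposed rays are atoms and span $X$. So the lattice is a product of irreducible intervals $[0,\Omega_i]$.

An exposed ray of $\Omega^*$ annihilates a maximal proper element of this product, and hence all but one of the $\Omega_i$. If $\sum x_i=0$ with $x_i\in\Span{\Omega_i}$, it therefore annihilates every $x_i$. The exposed rays of $\Omega^*$ span $X^*$, so all $x_i$ vanish.

Thus the sum $\sum\Omega_i$ is direct, and in particular closed. It contains all exposed rays of $\Omega$, so it equals $\Omega$.
\end{proof}

For the rest of the section, let the lattice be irreducible of length $r\geqslant3$, and put $\rho(c)=\rk[c]$. Note that a point of this geometry is not yet known to be a ray.

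\begin{lem}\label{lsc}
The function $\rho$ is lower semi-continuous on $\Omega$. Every extreme vector has $\rho=1$. The same holds for $\Omega^*$.
\end{lem}

\begin{proof}
Let $c_k\to c$ and $\rho(c_k)\leqslant j<r$. For any exposed face $G$ of rank $r-1-j$, there are unit vectors $\varphi_k\in\Omega^*$ which vanish on $c_k$ and on $G$. Passing to a limit, we find $[c]\vee G\neq\Omega$. Since $G$ was arbitrary, $\rho(c)\leqslant j$. The second statement now follows from Straszewicz's theorem, and the third by duality.
\end{proof}

In particular, if $c_k\to c$ and $\rho(c_k)=\rho(c)$, then
\begin{equation}\label{graph}
y_k\in[c_k]\ ,\quad y_k\to y\quad\Longrightarrow\quad y\in[c]\ ,
\end{equation}
because $\rho(c+y)\leqslant\rho(c)$. Moreover, if $\rho(c)=r-1$, then $\rho=r-1$ at all boundary points of $\Omega$ near $c$.

\begin{defn}
A hyperplane $H$ is \emph{stable} if the following holds. Whenever $[c]=H$ and $c_k\to c$ in $\partial\Omega$, every element of $H$ is the limit of a sequence $y_k\in[c_k]$.
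\end{defn}

\begin{lem}\label{generic}
Every point lies outside some stable hyperplane.
\end{lem}

\begin{proof}
Let $\Phi$ be the closure of the set of unit vectors on exposed rays of $\Omega^*$. By Lemma \ref{lsc}, $H_\varphi=\Omega\cap\ker\varphi$ is a hyperplane for each $\varphi\in\Phi$. Every hyperplane arises in this way, since its dual face contains an extreme ray.

Consider the maps $\varphi\mapsto H_\varphi$ and $\varphi\mapsto[\varphi]$ on $\Phi$, with values intersected with the unit spheres. Both have closed graph, the second by \eqref{graph} for $\Omega^*$. By Fort's theorem \cite{Fo}, an upper semi-continuous map from a complete metric space to the compact subsets of a metric space is continuous at a residual set of points. So both maps are continuous at each $\varphi$ in a dense subset of $\Phi$.

For such a $\varphi$, the face $[\varphi]$ is a limit of rays, and hence a ray. Let $[c]=H_\varphi$ and $c_k\to c$ in $\partial\Omega$. For large $k$, we have $[c_k]=H_{\varphi_k}$ with $\varphi_k\in\Phi$. Any accumulation point of $(\varphi_k)$ vanishes at $c$, so it lies in $[\varphi]$ and equals $\varphi$. By continuity, $H_\varphi$ is stable.

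The lemma follows, since a dense subset of $\Phi$ spans $X^*$.
\end{proof}

\begin{lem}\label{stable}
Let $H$ be a stable hyperplane.
\begin{enumerate}
\item Every relative boundary point of $H$ has $\rho\leqslant r-2$.
\item For $c\in\Omega\setminus H$, there is exactly one $z\in\Omega\cap(c+\Span H)$ with $\rho(z)=1$. It satisfies $c-z\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a relative interior point $e$ of $H$.

(i). Let $[c]=H$. We must show that $c$ is a relative interior point. Choose a closed ball $K$ around $e$ such that $K\cap H$ lies in the relative interior of $H$. For an interior point $v$ of $\Omega$, the quotient map $\Lambda:X\to X/\R v$ restricts to a homeomorphism of $\partial\Omega$ onto $X/\R v$. Let $\sigma$ be its inverse.

By stability, there is a closed ball $N$ around $\Lambda c$ such that $\rho(\sigma y)=r-1$ and $E(y)=[\sigma y]\cap K\neq\varnothing$ for all $y\in N$. The sets $E(y)$ are compact and convex, and $E$ has closed graph by \eqref{graph}. For small $s>0$, the set-valued map
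\[
y\mapsto(1-s)^{-1}\bigl(\Lambda c-s\Lambda E(y)\bigr)
\]
sends $N$ into itself.

Kakutani's fixed point theorem gives $y\in N$ and $e'\in E(y)$ such that $c$ and $(1-s)\sigma y+se'$ have the same image under $\Lambda$. Both vectors lie in $\partial\Omega$, so they are equal. Then $\sigma y$ and $e'$ lie in $H$. Since $e'\in K$ is a relative interior point of $H$, so is $c$.

(ii). The closed convex set $Z=\Omega\cap(c+\Span H)$ has recession cone $H$. It contains $c+e$, which is interior to $\Omega$ because $[c]\vee H=\Omega$. A linear form $\psi$ which is positive on $H\setminus0$ attains its minimum on $Z$, say at $z$.

Separate $\Omega$ from $z+\{x\in\Span H\mid\psi(x)<0\}$. This gives a non-zero $\varphi\in\Omega^*$ with $\varphi(z)=0$ and $\varphi=\mu\psi$ on $\Span H$, where $\mu\geqslant0$. As $\varphi(c+e)>0$, we have $\mu>0$. Hence $[z]\cap H=0$, and $\rho(z)=1$.

Now let $z$ be any element of $Z$ with $\rho(z)=1$, and let $c'\in Z$. If $c'-z\notin H$, there is a $t>0$ such that $h=c'-z+te$ lies on the relative boundary of $H$. By (i), $\rho(z+h)\leqslant r-1$. But $z+h=c'+te$ is interior to $\Omega$, a contradiction. So $Z=z+H$, which proves both remaining assertions.
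\end{proof}

\subsection{All Faces are Exposed}

\begin{lem}\label{thin}
Every point is a ray.
\end{lem}

\begin{proof}
Let $p$ be a point, and choose a stable hyperplane $H=\Omega\cap\ker\ell$ with $\ell\in\Omega^*$ and $p\not\subset H$. Let $A$ be the image of $\Omega\cap\{\ell=1\}$ in $X/\Span H$. It is also the image of the interior points with $\ell=1$, so it is an open convex subset of an affine space.

By Lemma \ref{stable}, each $x\in A$ has a unique lift with $\rho=1$. Denote the point containing this lift by $[x]$. The same lemma shows that
\begin{equation}\label{segment}
[u]\subset[x]\vee[y]\quad\text{whenever $u$ lies on the segment from $x$ to $y$.}
\end{equation}

Suppose that $p$ is not a ray. Then the compact convex set $\{x\in A\mid[x]=p\}$ contains distinct elements $x_1,x_2$. On the affine line through them, choose $z\in A$ with $[z]\neq p$.

There is an exposed ray outside the two proper faces $H$ and $p\vee[z]$. Otherwise these two would contain all extreme rays, and hence all points. Let $y\in A$ represent such a ray. By \eqref{segment}, $y$ is not on the affine line through $x_1$ and $z$: if it were, the three distinct points $p$, $[y]$, $[z]$ would be collinear.

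Since $A$ is open, there is a $y_1\in A$ such that $y$ lies in the relative interior of the triangle with vertices $x_1,x_2,y_1$. By \eqref{segment}, every $u$ in this triangle satisfies
\[
[u]\subset p\vee[y_1]=p\vee[y]\ .
\]
Choose $u\neq y$ in the triangle and on the segment from $y$ to $z$. As $[y]$ is a ray, $[u]\neq[y]$. The two points $[u]$ and $[y]$ lie on both of the lines $p\vee[y]$ and $[y]\vee[z]$, which therefore coincide. Thus $[y]\subset p\vee[z]$, a contradiction.
\end{proof}

\begin{prop}\label{exposed}
If the lattice of exposed faces is modular and irreducible of length at least three, then every face of $\Omega$ is exposed.
\end{prop}

\begin{proof}
By Lemmata \ref{lsc} and \ref{thin}, the points are exactly the extreme rays.

We claim that every hyperplane $H$ is stable. Let $[c]=H$ and $c_k\to c$ in $\partial\Omega$. For a point $q\subset H$, choose a line $M$ with $M\cap H=q$. For large $k$, the hyperplane $[c_k]$ contains a unit vector of $M$. By \eqref{graph}, these vectors converge to the unit vector of $q$. Since $H$ is generated by its extreme rays, the claim follows.

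Now let $F$ be any face, and let $a,b\in F$ be extreme vectors on distinct rays. Let $q$ be a third point on the line $M=[a]\vee[b]$, and choose a hyperplane $H$ with $H\cap M=q$. By Lemma \ref{stable}, $a+b=z+h$ with $z$ extreme and $h\in H\cap M=q$. Here $h\neq0$, since $a+b$ is not extreme. Hence $q\subset F$.

Thus the extreme rays of $F$ form a subspace of the projective geometry. They are therefore the extreme rays of an exposed face, which must equal $F$.
\end{proof}

\section{Proof of the Rigidity Theorem}

We return to the full face lattice in an arbitrary vector space. Until Section 6.3, assume that it is modular and irreducible, of length $r\geqslant3$. We identify $\Omega$ in three steps:
\begin{enumerate}
\renewcommand{\labelenumi}{\arabic{enumi}.}
\item The map $B$ defines a composition algebra, which forces $X$ to be finite-dimensional.
\item The dilations $\delta^{p,H}_s$ show that $\Omega$ is homogeneous, and that its automorphism group acts irreducibly. This implies self-duality.
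\item The classification of symmetric cones applies.
\end{enumerate}

\subsection{Finiteness of the Dimension}

\begin{prop}\label{finite}
The space $X$ is finite-dimensional.
\end{prop}

\begin{proof}
Fix $(p,H)$ as in Section 4, a line $L\subset H$, and extreme vectors $a_1,a_2$ generating distinct points $q_1,q_2$ of $L$.

First apply Section 4 to $a_1$ and a hyperplane meeting $L$ in $q_2$. This gives a decomposition $\Span L=\R a_1\oplus W\oplus\R a_2$ and a positive definite quadratic form $n$ on $W$. The extreme vectors of $L$ are the positive multiples of $a_2$ and of the vectors $a_1+w+n(w)a_2$, $w\in W$. In particular, every extreme vector $\alpha a_1+w+\beta a_2$ of $L$ satisfies $\alpha\beta=n(w)$.

Now return to $(p,H)$. By \eqref{positive}, $Q(u_i)=n_i(u_i)a_i$ for $u_i\in U_{q_i}$, where $n_i$ is a positive definite quadratic form. Let $u_1,u_2\neq0$, and write $2B(u_1,u_2)=\alpha a_1+w+\beta a_2$. For all real $t$, the vector $Q(u_1+tu_2)$ is extreme in $L$, so
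\[
\bigl(n_1(u_1)+t\alpha\bigr)\bigl(t\beta+t^2n_2(u_2)\bigr)=t^2n(w)\ .
\]
Comparing coefficients gives $\alpha=\beta=0$. Thus $m=2B$ maps $U_{q_1}\times U_{q_2}$ to $W$, and
\[
n(m(u_1,u_2))=n_1(u_1)\,n_2(u_2)\ .
\]

Choose $v_i\in U_{q_i}$ with $n_i(v_i)=1$. By Corollary \ref{spread}, the coset $v_1+U_{q_2}$ meets $U_q$ for every point $q\neq q_2$ of $L$. So the vectors
\[
Q(v_1+u_2)=a_1+m(v_1,u_2)+n_2(u_2)a_2
\]
represent all these points. Hence the isometry $f_2=m(v_1,\cdot)$ maps $U_{q_2}$ onto $W$. Likewise, $f_1=m(\cdot,v_2)$ is an isometry of $U_{q_1}$ onto $W$.

The product $ww'=m(f_1^{-1}w,f_2^{-1}w')$ makes $W$ an algebra with unit $m(v_1,v_2)$, in which $n(ww')=n(w)n(w')$. By Hurwitz's theorem, which holds without an assumption on the dimension \cite{Ka}, such an algebra has dimension $1$, $2$, $4$ or $8$. So $\Span L$ and all the $U_q$ are finite-dimensional.

By Corollary \ref{spread} (i), $X_{1/2}$ is spanned by the $U_q$ for any $r-1$ points whose join is $H$. Hence $\Span H$ has finite codimension in $X$. If $r=3$, then $H=L$ and we are done. The general case follows by induction on $r$, applied to the cone $H$.
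\end{proof}

\subsection{Homogeneity and Self-Duality}

Let $G$ be the identity component of the group of linear automorphisms of $\Omega$, and let $\mathfrak g$ be its Lie algebra.

\begin{prop}\label{symmetric}
The group $G$ acts transitively on the interior of $\Omega$, and $\Omega$ is self-dual for a suitable inner product.
\end{prop}

\begin{proof}
Let $c$ be an interior point, and $a$ any extreme vector. For some $t>0$, the vector $h=c-ta$ lies on the boundary of $\Omega$, and hence in a hyperplane $H$. Since $c\notin H$, we have $a\notin H$. Normalise $\ell_H$ so that $p=ta$ has $\ell_H(p)=1$. Then $\delta_s^{p,H}c=s^2p+h$, so $a\in\mathfrak gc$. It follows that $\mathfrak gc=X$. Thus all orbits in the interior are open, and there is only one of them.

Next, let $S$ be a $G$-invariant subspace, and $0\neq x\in S$. Write $x=h-h'$ with $(h)\cap(h')=0$. Some hyperplane $H$ contains exactly one of $h$ and $h'$, so $\ell_H(x)\neq0$. For every extreme $p$ with $\ell_H(p)=1$, we have
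\[
\lim_{s\to\infty}s^{-2}\delta^{p,H}_sx=\ell_H(x)p\ .
\]
Hence $S$ contains all the vectors $e(y)$, $y\in X_{1/2}$. By \eqref{positive} and Proposition \ref{quadratic}, these span $X$. So $G$ acts irreducibly, and $\mathfrak g$ is reductive.

A central element of $\mathfrak g$ preserves the eigenspace $\R p$ of $\delta_2^{p,H}$. It therefore has a real eigenvalue, and is scalar by Schur's lemma. Thus $\mathfrak g$ is the sum of the scalars and a semi-simple Lie algebra.

By Mostow's theorem \cite{Mo}, a connected semi-simple linear group is stable under the adjoint for some inner product. So we may choose an inner product with $G^*=G$. Then $G=\exp(\mathfrak p)K$, where $K\subset G$ is a compact group of orthogonal maps and $\mathfrak p$ consists of symmetric operators.

By averaging, $K$ fixes an interior point $c_0$ of $\Omega$. Then $(gc_0\mid c_0)>0$ for all $g\in G$, and so
\[
(gc_0\mid g'c_0)=(g'^*gc_0\mid c_0)>0\quad\text{for all }g,g'\in G\ .
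\]
Hence $\Omega\subset\Omega^*$. Since $G$ is transitive on the interior of $\Omega$, the group $G^*=G$ is transitive on the interior of $\Omega^*$ \cite[Section I.3]{FK}. The two interiors are intersecting $G$-orbits, so they coincide.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The faces of a direct sum are the sums of faces of the summands, and likewise for exposed faces. The lattices of the cones in the list either have length at most two, or are projective geometries. So the conditions are sufficient.

Conversely, by Propositions \ref{split} and \ref{split2}, we may assume that the lattice in question is irreducible. If its length $r$ is $1$ or $2$, then $\Omega$ is of type (i) or (ii).

Let $r\geqslant3$. By Proposition \ref{exposed}, it suffices to consider the full face lattice. By Propositions \ref{finite} and \ref{symmetric}, $\Omega$ is a symmetric cone, and it is not a non-trivial direct sum. By the Koecher--Vinberg theorem, it is the cone of squares of a simple Euclidean Jordan algebra, whose rank is the length $r$ of the face lattice. The simple Euclidean Jordan algebras of rank $r\geqslant3$ are $\Herm_r(\K)$ for $\K=\R,\C,\HH$, and $\Herm_3(\OO)$; see \cite[Chapters III--V]{FK}.
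\end{proof}

The first consequence answers the two questions of the introduction.

\begin{cor}
A convex body in $\R^n$ whose lattice of faces, or of exposed faces, is modular and irreducible of length $r\geqslant3$ is affinely equivalent to the set of elements of trace one in one of the cones of Theorem \ref{main} \textnormal{(iii)}.
\end{cor}

\begin{proof}
The body is the section $\{\varphi=1\}$ of such a cone, where $\varphi$ is interior to the dual cone. An automorphism of the cone carries $\varphi$ to the trace.
\end{proof}

\begin{cor}
Let $\Omega_0$ be a symmetric cone without irreducible summands of rank two. Any cone whose face lattice is isomorphic to that of $\Omega_0$ is linearly isomorphic to $\Omega_0$.
\end{cor}

\begin{proof}
The lattice determines its irreducible factors, and a projective geometry of length $r\geqslant3$ over $\R$, $\C$, $\HH$ or $\OO$ determines the coordinate algebra.
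\end{proof}

For the next corollary, recall that an orthocomplementation $F\mapsto F'$ is \emph{orthomodular} if $E=F\vee(E\cap F')$ whenever $F\subset E$.

\begin{cor}\label{filters}
Suppose that the face lattice of $\Omega$ has finite length and an orthomodular orthocomplementation. Suppose further that for every face $F$ there is a linear projection $P_F$ such that
\begin{enumerate}
\item $P_F(\Omega)=F$ and $\Omega\cap\ker P_F=F'$;
\item $P_F$ maps every extreme vector to an extreme vector or to $0$.
\end{enumerate}
Then the face lattice is modular. In particular, if it is irreducible of length at least three, then $\Omega$ is one of the cones of Theorem \ref{main} \textnormal{(iii)}.
\end{cor}

\begin{proof}
Let $F$ be a face and $a\notin F$ an extreme vector. Then $b=P_{F'}a$ is extreme. The set $E=\{c\in\Omega\mid P_{F'}c\in(b)\}$ is a face containing $F$ and $a$, and $E\cap F'=(b)$.

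If $F\subsetneq E_1\subset E$, orthomodularity gives $E_1=F\vee(E_1\cap F')=F\vee(b)$. Thus $F\vee(a)$ covers $F$, and the lattice is upper semimodular. The orthocomplementation shows that it is also lower semimodular. A lattice of finite length with both properties is modular \cite[Chapter II]{Bi}.
\end{proof}

\begin{rem}
Orthomodularity and condition (i) hold for the finite-dimensional state spaces of Alfsen and Shultz in which all faces are projective \cite[Chapter 8]{AS}. Condition (ii) says that filters preserve pure states. The characterisations of Jordan state spaces in \cite{Ar} and \cite[Chapter 9]{AS} assume in addition that transition probabilities are symmetric. By the corollary, this assumption is needed only for summands of rank two.
\end{rem}

Finally, we remove the bound on the length. Let $E$ be a right vector space over $\K=\R$, $\C$ or $\HH$. For $v\in E$, write $vv^*$ for the function $\varphi\mapsto|\varphi(v)|^2$ on the dual of $E$. Let $\Herm^+(E)$ be the cone of finite sums of such functions.

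\begin{cor}
Let $\Omega$ be a cone such that every face $(c)$, $c\in\Omega$, has a modular and irreducible face lattice of finite length, and suppose that these lengths are unbounded. Then $\Omega\cong\Herm^+(E)$ for a vector space $E$ over $\R$, $\C$ or $\HH$.
\end{cor}

\begin{proof}
The faces $(c)$ form a directed family. Fix one of them, $F_0$, of length at least four, and an isomorphism $\theta_0:\Herm^+(E_0)\to F_0$. By Theorem \ref{main}, each $F=(c)\supset F_0$ is a matrix cone over the same $\K$.

Recall that a linear isomorphism between two such cones is induced by a bijection of the underlying spaces which is $\K$-linear or, if $\K=\C$, possibly conjugate-linear. This bijection is unique up to a central scalar of modulus one. Hence $\theta_0$ extends to an isomorphism $\theta_F:\Herm^+(E_F)\to F$, where $E_F\supset E_0$.

For $F\subset F_1$, there is then a unique $\K$-linear injection $E_F\to E_{F_1}$ which is the identity on $E_0$ and intertwines $\theta_F$ and $\theta_{F_1}$. By uniqueness, these injections form a direct system. Its limit is the required space $E$.
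\end{proof}

\end{document}
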